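\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\kk}{\Bbbk}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\PP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\es}{\varnothing}
\newcommand{\Y}{\mathsf Y}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Sp}{Sp}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
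\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}

\begin{document}

\title{Classification of ideals of partition algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The partition algebra $P_n(R,\delta)$ is defined over any commutative ring $R$ with a chosen element $\delta$. We determine all of its two-sided ideals, and thus the kernels of all of its representations, whenever $n!$ is invertible in $R$. An ideal is encoded by a Y-system, which attaches ideals of $R$ and submodules of $R^2$ to the vertices and edges of a graph of Young diagrams. Inclusion of ideals is componentwise inclusion of Y-systems. The proof rests on an explicit description of $P_n(R,\delta)$, up to Morita equivalence, over every local ring in which $n!$ is invertible. Over a field the ideal lattice is finite and distributive, and we compute its size. Over a polynomial ring we obtain a list of all ideals of the algebra of the twisted partition monoid, in which the congruence lattice found by East and Ru\v{s}kuc embeds. We also classify the finite-dimensional representations of this monoid. Finally, we show that over an infinite field of odd characteristic $p$, the algebra of the ordinary partition monoid has finitely many ideals if and only if $n<p$.
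\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Partition algebras first appeared in work of Martin \cite{Ma94} and Jones \cite{Jo} on the Potts model. They control the endomorphisms of tensor powers of the permutation representation of a symmetric group, they contain the Brauer and Temperley--Lieb algebras, and they underlie Deligne's category $\underline{\mathrm{Rep}}(S_t)$ \cite{De}. Much effort has gone into finding the kernels of their representations. For tensor space the answer is a form of the second fundamental theorem of invariant theory. It was found by Benkart and Halverson \cite{BH}, following work of Lehrer and Zhang on Brauer algebras \cite{LZ}, and an integral version is due to Bowman, Doty and Martin \cite{BDM}. The tensor ideals of Deligne's category are also known; see \cite{Co}. These results concern particular ideals. The general problem is to find the kernels of all representations, that is, all two-sided ideals.

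East and Ru\v{s}kuc \cite{ER1} give the study of such kernels as the motivation for their programme on congruences of diagram monoids. The congruences of the partition monoid $\PP_n$ were found in \cite{EMRT}, and those of the twisted partition monoid $\PP_n^\Phi$ in \cite{ER1}; see also \cite{ER2,EJK}. Over a field $K$, the monoid algebra $K[\PP_n^\Phi]$ is the generic partition algebra $P_n(K[x],x)$, and every partition algebra over $K$ is a quotient of it. Congruences correspond to those ideals that are spanned by differences of two monoid elements. Most ideals are not of this kind. For example, $\PP_4$ has $20$ congruences, whereas we will see that $\Q[\PP_4]$ has $41984$ ideals.

This article solves the linear problem. Our main result, Theorem \ref{thm:main}, classifies the ideals of $P_n(R,\delta)$ for every $n$, every commutative ring $R$ in which $n!$ is invertible, and every $\delta\in R$. The answer is written on a graph $\Gamma_n$ whose vertices are the Young diagrams with at most $n$ boxes, and whose edges carry integer labels. The following features of the algebra make it possible.
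\begin{itemize}
\item After a Morita equivalence, every cell module splits into weight spaces of rank at most one.
\item On each weight space the cellular form is a product of pairwise comaximal factors $\delta-t$, where $t$ is the label of an edge.
\item At any prime of $R$, the edges whose factors vanish form disjoint paths.
\item Along each path the algebra is given by a quiver with relations that involve only the one element $\delta-t$.
\end{itemize}
The last two items form our second main result, Theorem \ref{thm:local}.

When $R$ is a field of characteristic zero, the structure of the algebra is due to Martin \cite{Ma96}, with Doran and Wales \cite{DW} treating $\delta=0$. Comes and Ostrik \cite{CO} and Brundan and Vargas \cite{BV} give categorical versions with explicit quivers, and \cite{CO} also uses lifting to a power series ring. The decomposition numbers in characteristic greater than $n$ are due to King \cite{Ki} and Shalile \cite{Sh}. In characteristic zero, our count of the ideals over a field could be extracted from these known quivers. They do not determine the ideals of $K[\PP_n^\Phi]$, however, since these see the parameter to every order and at all of its special values at once. What we add is the structure over an arbitrary local ring, and the passage from it to a classification over rings that need not be local, reduced or Noetherian. Our proofs do not assume any of the results just cited.

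There are two limits to what we do. First, we do not decide which of our ideals come from congruences, so we do not reprove the theorem of \cite{ER1}. Second, we give no classification when $n!$ is not invertible. That problem contains the problem of finding all ideals of modular group algebras of symmetric groups, and we show that the answer already changes in character when $n$ equals an odd characteristic.

Section \ref{sec:prelim} contains preliminaries, and Section \ref{sec:main} states the two main theorems. Their proofs occupy Sections \ref{sec:local} and \ref{sec:proof}. In Section \ref{sec:field} we enumerate the ideals over a field. In Section \ref{sec:twisted} we list the ideals of $K[\PP_n^\Phi]$ in terms of polynomials, and classify the finite-dimensional representations of $\PP_n^\Phi$. Section \ref{sec:modular} concerns small characteristic.

\section{Preliminaries}\label{sec:prelim}

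We collect some facts on ideals in Subsection \ref{ss:rings}, and define the algebras in Subsection \ref{ss:P}. Subsection \ref{ss:graph} introduces the graph $\Gamma_n$, and Subsection \ref{ss:sym} recalls what we need about symmetric groups. Throughout, $n\geq1$ is fixed, $[k]=\{1,\dots,k\}$, and
\[
\kk:=\Z[1/n!],\qquad S:=\kk[x].
\]
A commutative ring $R$ in which $n!$ is invertible, together with an element $\delta\in R$, is regarded as an $S$-algebra by $x\mapsto\delta$. A subscript $R$ denotes extension of scalars.

\subsection{Rings and ideals}\label{ss:rings}

Ideals are two-sided, and $\Id(A)$ is the lattice of ideals of a ring $A$. Let $e\in A$ be an idempotent. We call $eAe$ a \emph{corner} of $A$. The map $I\mapsto eIe$ takes $\Id(A)$ onto $\Id(eAe)$, and restricts to an order isomorphism on the set of ideals $I$ that are generated by $eIe$. The map $L\mapsto eL$ is a bijection from the simple $A$-modules not killed by $e$ to the simple $eAe$-modules.

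We say $e$ is \emph{full} if $AeA=A$, or equivalently if $e$ kills no simple module. Then $A$ and $eAe$ are Morita equivalent, and $\Id(A)\cong\Id(eAe)$.

\begin{lemma}\label{la:infinite}
Let $A$ be a finite-dimensional algebra over an infinite field $K$. Suppose $A$ has a local corner $C$ with residue field $K$ and $\dim(\rad C/\rad^2C)\geq2$. Then $A$ has infinitely many ideals.
\end{lemma}

\begin{proof}
Every subspace between $\rad^2C$ and $\rad C$ is an ideal of $C$.
\end{proof}

\subsection{Partition algebras and twisted partition monoids}\label{ss:P}

Let $\PP_n$ be the set of partitions of $\{1,\dots,n\}\cup\{1',\dots,n'\}$. To multiply $\alpha,\beta\in\PP_n$, identify the dashed points of $\alpha$ with the undashed points of $\beta$, and join up the blocks that meet. The partition induced on the two outer rows is $\alpha\beta$, and $\Phi(\alpha,\beta)$ denotes the number of components lying wholly in the middle row. The \emph{partition algebra} $P_n(R,\delta)$ is the free $R$-module on $\PP_n$, with product
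\[
\alpha\cdot\beta=\delta^{\Phi(\alpha,\beta)}\alpha\beta.
\]
The \emph{twisted partition monoid} $\PP_n^\Phi$ is $\N\times\PP_n$, with product $(i,\alpha)(j,\beta)=(i+j+\Phi(\alpha,\beta),\alpha\beta)$. We have $K[\PP_n]=P_n(K,1)$, and $(i,\alpha)\mapsto x^i\alpha$ identifies $K[\PP_n^\Phi]$ with $P_n(K[x],x)$.

\subsection{The strip graph}\label{ss:graph}

For a Young diagram $\la$, let $\la_i$ and $\la'_j$ be the lengths of row $i$ and column $j$. The box $b=(i,j)$ has \emph{content} $c(b)=j-i$. We write $\ka\prec\la$ if $\la/\ka$ is a possibly empty horizontal strip, that is, if $\la_1\geq\ka_1\geq\la_2\geq\ka_2\geq\cdots$.

\begin{defn}[\bf The strip graph]
The vertices of $\Gamma_n$ are the Young diagrams with at most $n$ boxes, including $\es$. There is an edge $\ka\to\la$ if $\ka\subsetneq\la$ and $\la/\ka$ lies in a single row. The \emph{first} and \emph{last} boxes of the edge are the leftmost and rightmost boxes of $\la/\ka$. Its \emph{label} is
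\[
t_{\ka\la}:=|\ka|+c(b),\qquad\text{where $b$ is its last box.}
\]
Over an $S$-algebra we put $\pi_{\ka\la}:=\delta-t_{\ka\la}$.
\end{defn}

\begin{lemma}\label{la:graph}
Let $\la$ be a vertex of $\Gamma_n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Distinct edges into $\la$ have distinct labels, as do distinct edges out of $\la$.
\item The labels of any two edges incident with $\la$ differ by at most $n$.
\item Edges $\ka\to\la$ and $\la\to\mu$ have the same label if and only if the last box of $\la\to\mu$ is directly below the first box of $\ka\to\la$.
\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $h_j:=j-1-\la'_j$ increase strictly with $j$. An edge out of $\la$ is determined by the column $j$ of its last box. This box is $(\la'_j+1,j)$, so the label is $|\la|+h_j$. An edge $\ka\to\la$ is determined by the column $j$ of its first box. This box is $(\la'_j,j)$, so the last box has content $h_j+|\la|-|\ka|$, and the label is again $|\la|+h_j$. This proves (i) and (iii).

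In both cases $j\leq\la_1+n-|\la|$, so $-\la'_1\leq h_j\leq\la_1+n-|\la|-1$. Now (ii) follows from $\la_1+\la'_1-1\leq|\la|$.
\end{proof}

Suppose $R$ is a local $S$-algebra. Call an edge \emph{singular} if $\pi_{\ka\la}$ is not a unit of $R$. By Lemma \ref{la:graph}(ii), all singular edges incident with a given vertex have the same label. By (i), at most one of them enters the vertex and at most one leaves it. So the singular edges divide the vertices into disjoint directed paths, each with a constant label. We call these paths \emph{chains}, counting a vertex on no singular edge as a chain of length $0$. The successor and predecessor of $\la$ in its chain, when they exist, are denoted $\la^+$ and $\la^-$.

\subsection{Symmetric groups}\label{ss:sym}

We use the following standard facts on Young's seminormal form; see \cite{Mu} or \cite[Chapter 3]{Mat}. Let $k\leq n$. The group algebra $\kk\Sym_k$ is a product of matrix rings over $\kk$, one for each diagram $\la$ with $k$ boxes. Its diagonal matrix units $e_T$ are indexed by standard tableaux. Each $e_T$ is fixed by the anti-involution $\sigma\mapsto\sigma^{-1}$, and the coefficient of the identity in $e_T$ is a unit of $\kk$. The Jucys--Murphy element $L_j=\sum_{i<j}(i\ j)$ satisfies $L_je_T=e_TL_j=c(b)e_T$, where $b$ is the box of $T$ containing $j$.

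Let $\zeta_\la$ be the central idempotent for $\la$. For $\ka\subseteq\la$, the product $\zeta_\ka\zeta_\la$ is the sum of the $e_T$ for which $T$ has shape $\la$ and its first $|\ka|$ entries fill $\ka$. We fix one tableau of each shape $\la$, and write $e_\la$ for its idempotent. The integral Specht module is denoted $\Sp(\la)$.

\section{Y-systems and the statement of the main result}\label{sec:main}

Subsection \ref{ss:exa} presents the small algebras whose ideals motivate our encoding. The encoding is defined in Subsection \ref{ss:Y}, and the main theorems are stated in Subsection \ref{ss:main}.

\subsection{Examples and chain algebras}\label{ss:exa}

\begin{exa}\label{ex:n1}
We have $P_1(R,\delta)=R[z]/(z^2-\delta z)$. Writing $r+sz$ as $(r,s)$, an ideal is a submodule $J\subseteq R^2$ such that $(0,r+\delta s)\in J$ whenever $(r,s)\in J$. Thus a classification over a general ring has to take submodules of $R^2$ as given. It turns out that nothing more is needed for larger $n$.
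\end{exa}

\begin{defn}[\bf Chain algebra]
For $m\geq0$ and $\pi\in R$, let $\Lambda_m(R,\pi)$ be the $R$-algebra generated by orthogonal idempotents $f_0,\dots,f_m$ with sum $1$, and elements $u_i=f_iu_if_{i-1}$ and $d_i=f_{i-1}d_if_i$ for $1\leq i\leq m$, subject to
\[
u_{i+1}u_i=0=d_id_{i+1}\quad(1\leq i<m),\qquad d_iu_i=\pi f_{i-1}-z_{i-1}\quad(1\leq i\leq m).
\]
Here $z_0:=0$, and $z_i:=u_id_i$ for $i\geq1$. In particular $\Lambda_0=R$. We write $\Lambda'_m(R,\pi)$ for the corner at $1-f_0$.
\end{defn}

When $R$ is a discrete valuation ring with uniformiser $\pi$, these are examples of the Green orders that occur for blocks of cyclic defect \cite{Ro}. The relations give, for $y=rf_i+sz_i$,
\begin{equation}\label{eq:table}
yu_i=(r+\pi s)u_i,\qquad d_iy=(r+\pi s)d_i,\qquad u_{i+1}y=ru_{i+1},\qquad yd_{i+1}=rd_{i+1}.
\end{equation}
So $f_0$ and the elements $f_i,u_i,d_i,z_i$ with $i\geq1$ span the algebra. They form a basis. Indeed, by base change it suffices to check this over $\Z[\pi]$. There they act independently on the sum of the rank one module at vertex $m$ and the rank two modules, for $1\leq i\leq m$, with basis $v=f_{i-1}v$ and $v'=f_iv'$, on which $u_iv=v'$, $d_iv'=\pi v$, and all other $u_j,d_j$ act as zero.

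\subsection{Y-systems}\label{ss:Y}

\begin{defn}[\bf Y-system]
Let $\Gamma$ be either $\Gamma_n$ or a directed path in $\Gamma_n$ with constant label. A \emph{Y-system} on $\Gamma$ over $(R,\delta)$ consists of
\begin{itemize}
\item an ideal $\fc_\la$ of $R$ for each vertex $\la$, and
\item ideals $\fa_{\ka\la},\fb_{\ka\la}$ of $R$ and a submodule $J_{\ka\la}$ of $R^2$ for each edge $\ka\to\la$.
\end{itemize}
Put $\fs_{\ka\la}:=\fa_{\ka\la}+\fb_{\ka\la}$. Omitting the subscripts $\ka\la$, we require the following of every edge $\ka\to\la$.
\begin{enumerate}[label=\textsf{(Y\arabic*)},leftmargin=14mm]
\item $\fc_\la=\{r:(r,s)\in J\}$.
\item $\fa\cap\fb$ contains $\fc_\ka$, and contains $r+\pi s$ for every $(r,s)\in J$.
\item $\pi\fs\subseteq\fc_\ka$ and $\fs\cdot(0,1)\subseteq J$.
\item If an edge $\la\to\mu$ of $\Gamma$ has the same label as $\ka\to\la$, then $\fs_{\la\mu}\cdot(\pi,-1)\subseteq J$.
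\end{enumerate}
A Y-system on $\Gamma_n$ is \emph{reduced} if the edge $\es\to(1)$, whose label is $0$, also satisfies:
\begin{enumerate}[label=\textsf{(Y\arabic*)},leftmargin=14mm,start=5]
\item $\fa=\fb=\{r+\delta s:(r,s)\in J\}$ and $\fc_\es=\delta\fa$.
\end{enumerate}
Y-systems are ordered by componentwise inclusion.
\end{defn}

\begin{lemma}\label{la:chainideals}
Consider a path $0\to1\to\cdots\to m$ with constant label $t$, and index each edge by its endpoint. The ideals of $\Lambda=\Lambda_m(R,\delta-t)$ are precisely the sets
\[
\fc_0f_0\oplus\bigoplus_{i=1}^m\big(\fa_iu_i\oplus\fb_id_i\oplus\{rf_i+sz_i:(r,s)\in J_i\}\big)
\]
given by the Y-systems on the path. This correspondence is an order isomorphism.
\end{lemma}

\begin{proof}
An ideal is the direct sum of its intersections with the $f_i\Lambda f_j$, so it has the displayed form. For $i\geq1$ we define $\fc_i$ by (Y1). A set of this form is an ideal exactly when it is closed under multiplication on both sides by the $u_i$ and $d_i$. By \eqref{eq:table}, closure for the diagonal components is (Y2). Since $u_id_i=z_i$ and $d_iu_i=\pi f_{i-1}-z_{i-1}$, closure for the other components is (Y3) and (Y4). Here the condition $\pi\fs_i\subseteq\fc_{i-1}$ follows from (Y4) and (Y1) when $i\geq2$.
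\end{proof}

\begin{lemma}\label{la:unit}
If $\pi=\pi_{\ka\la}$ is a unit, then \textup{(Y1)--(Y3)} hold for $\ka\to\la$ if and only if
\[
\fa=\fb=\fc_\ka\qquad\text{and}\qquad J=\fc_\la\cdot(\pi,-1)+\fc_\ka\cdot(0,1).
\]
Moreover, \textup{(Y4)} for this edge follows from \textup{(Y1)--(Y3)} for all edges. Consequently, over a local ring, restriction identifies the Y-systems on $\Gamma_n$ with the families of Y-systems on the chains.
\end{lemma}

\begin{proof}
Conditions (Y2) and (Y3) give $\fc_\ka\subseteq\fa\cap\fb\subseteq\fs\subseteq\fc_\ka$. The automorphism $(r,s)\mapsto(r,r+\pi s)$ of $R^2$ carries $J$ to a submodule of $\fc_\la\times\fc_\ka$ that contains $0\times\fc_\ka$ and projects onto $\fc_\la$. This submodule is therefore $\fc_\la\times\fc_\ka$, which is the stated formula. The converse is clear. In (Y4) we have $\fs_{\la\mu}=\fc_\la$, since $\pi_{\la\mu}=\pi$ is a unit.
\end{proof}

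\subsection{The main result}\label{ss:main}

\begin{thm}\label{thm:main}
Let $n\geq1$, let $R$ be a commutative ring in which $n!$ is invertible, and let $\delta\in R$. Then the lattice of two-sided ideals of $P_n(R,\delta)$ is isomorphic to the poset of reduced Y-systems on $\Gamma_n$ over $(R,\delta)$.
\end{thm}

\begin{thm}\label{thm:local}
Suppose in addition that $R$ is local. Then $P_n(R,\delta)$ is Morita equivalent to a direct product with one factor for each chain. A chain of length $0$ contributes $R$, and a chain of length $m\geq1$ and label $t$ contributes $\Lambda_m(R,\delta-t)$. The one exception is that if $\delta$ is not a unit, then the chain starting at $\es$ contributes $\Lambda'_m(R,\delta)$.
\end{thm}

\begin{proof}[\bf Outline of proof]
In Section \ref{sec:local} we replace the partition algebra by an $S$-algebra $B$ with a triangular basis, and find the structure of $B$ at every prime of $S$. This gives Theorem \ref{thm:local}. The idempotents used there depend on the prime. In Section \ref{sec:proof} we attach a Y-system to each ideal by formulae that do not, and check locally that this is a bijection.
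\end{proof}

\begin{exa}\label{ex:n3}
The graph $\Gamma_3$ has seven vertices and ten edges:
\[
\begin{array}{c|l}
\text{label}&\text{edges}\\\hline
0&\es\to(1)\to(1,1)\to(1,1,1)\\
1&\es\to(2)\to(2,1)\\
2&\es\to(3),\quad(1)\to(2)\\
3&(1)\to(3),\quad(1,1)\to(2,1)\\
4&(2)\to(3)
\end{array}
\]
For example, with $R=\Q[[\pi]]$, the algebra $P_3(R,2+\pi)$ is Morita equivalent to $\Lambda_1(R,\pi)^2\times R^3$.
\end{exa}

\section{The local structure of the partition algebra}\label{sec:local}

Subsection \ref{ss:A} introduces an algebra $A$ over $\Z[x]$, and Subsection \ref{ss:B} its corner $B$ over $S$. We find the composition factors of the cell modules in Subsection \ref{ss:factors}, and prove Theorem \ref{thm:local} in Subsection \ref{ss:localproof}.

\subsection{Partial bijections}\label{ss:A}

The following model is Deligne's \cite{De}. Let $N\geq2n$. For $0\leq k\leq n$, let $\Omega_k$ be the set of injections $[k]\to[N]$. The $\Sym_N$-orbit of a pair $(a,b)\in\Omega_l\times\Omega_k$ is determined by the partial bijection $\theta$ from $[k]$ to $[l]$ that records the coincidences $a(\theta(j))=b(j)$. Let $[\theta]$ be the $\Omega_l\times\Omega_k$ zero-one matrix of this orbit.

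The $(a,b)$ entry of a product $[\theta][\theta']$ counts injections with some values prescribed and the others outside $\im a\cup\im b$. So the structure constants are integer polynomials in $N$. Replacing $N$ by $x$ gives a $\Z[x]$-algebra
\[
A=\bigoplus_{0\leq k,l\leq n}1_lA1_k
\]
with basis the $[\theta]$. Identities in $A$ can be checked on matrices for all large $N$. Transposition gives an anti-involution $*$.

\begin{lemma}\label{la:corner}
The corner of $A$ at $1_1+\cdots+1_n$ is isomorphic to a corner of $P_n(\Z[x],x)$ at a full idempotent.
\end{lemma}

\begin{proof}
Send $\alpha\in\PP_n$ to the $[N]^n\times[N]^n$ matrix whose $(a,b)$ entry is $1$ if the labelling of the two rows by $a$ and $b$ is constant on the blocks of $\alpha$, and is $0$ otherwise. These matrices multiply by the rule of $P_n(\Z,N)$. The matrix of $\alpha$ is the sum of the orbit matrices indexed by the coarsenings of $\alpha$, which is a unitriangular change of basis independent of $N$.

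Now $[N]^n$ is the disjoint union of one copy of $\Omega_{|\Pi|}$ for each set partition $\Pi$ of $[n]$, where $|\Pi|$ is the number of blocks. Comparing structure constants gives
\[
P_n(\Z[x],x)\cong\bigoplus_{\Pi,\Pi'}1_{|\Pi|}A1_{|\Pi'|}.
\]
Choosing one $\Pi$ with $k$ blocks for each $k\in[n]$ gives the required idempotent.
\end{proof}

For an injection $\phi:[r]\to[l]$, put $u_\phi:=[\phi]$ and $d_\phi:=u_\phi^*$. Then $u_\phi u_\psi=u_{\phi\psi}$, and we identify $\sigma\in\Sym_l$ with $u_\sigma$. Let $U_{lr}$ be the $\Z$-span of the $u_\phi$ with $\phi:[r]\to[l]$. For $\psi:[r]\to[k]$, the product $u_\phi d_\psi$ is the sum of the $[\theta]$ for which $\theta$ extends $\phi\psi^{-1}$. By unitriangularity, multiplication gives an isomorphism
\begin{equation}\label{eq:tri}
\bigoplus_r\big(U_{lr}\otimes_{\Z\Sym_r}U_{kr}^*\big)[x]\ \cong\ 1_lA1_k.
\end{equation}
This is a triangular decomposition of the kind studied in \cite{SS,BV}. It shows that the summands with index less than $r$, for all $k$ and $l$, form an ideal $A_{<r}$. Put $W_r:=A1_r/A_{<r}1_r$. This is an $(A,\Sym_r)$-bimodule, with $1_lW_r=U_{lr}[x]$.

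Let $\iota:[r]\to[l]$ be the inclusion. Let $\pr:U_{lr}\to U_{rr}=\Z\Sym_r$ fix $u_\phi$ if $\im\phi=[r]$, and kill it otherwise.

\begin{lemma}\label{la:JM}
Let $G:=\prod_{j=r+1}^l(x-r-L_j)$. Then $d_\iota w=\pr(Gw)$ in $W_r$, for all $w\in U_{lr}$.
\end{lemma}

\begin{proof}
For $l>r$, let $D_l$ be the element $d_\psi$ for the inclusion $\psi:[l-1]\to[l]$. Let $\pr_l:U_{lr}\to U_{l-1,r}$ fix $u_\phi$ if $l\notin\im\phi$, and kill it otherwise. We have $d_\iota=D_{r+1}\cdots D_l$ and $\pr=\pr_{r+1}\cdots\pr_l$, and $\pr_l$ commutes with $\Sym_{l-1}$. So it suffices to show that
\[
D_lu_\phi=\pr_l\big((x-r-L_l)u_\phi\big)\quad\text{in }W_r.
\]

Suppose $l\notin\im\phi$. An element of $\Omega_{l-1}$ has $N-l+1$ extensions to $[l]$, so the left side is $(x-l+1)u_\phi$. The injection $(i\ l)\phi$ avoids $l$ for exactly the $l-1-r$ values $i<l$ outside $\im\phi$, and then it equals $\phi$. So the right side is the same.

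Suppose $\phi(j)=l$. The $(a,b)$ entry of $D_lu_\phi$ is $1$ if $b(i)=a(\phi(i))$ for all $i\neq j$ and also $b(j)\notin\im a$, and is $0$ otherwise. The matrix defined by the first of these two conditions lies in $A_{<r}$. Subtracting from it the cases $b(j)=a(i)$ gives
\[
D_lu_\phi=-\sum_{i<l,\ i\notin\im\phi}u_{(i\ l)\phi}\quad\text{in }W_r,
\]
which is again the right side.
\end{proof}

\subsection{Cell modules}\label{ss:B}

We now extend scalars to $S$. Put
\[
e:=\sum_{|\la|\leq n}e_\la,\qquad B:=eA_Se,\qquad e':=e-e_\es.
\]
The idempotent $e$ is full in $A_S$, and $e'$ is full in the corner of $A_S$ at $1_1+\cdots+1_n$. By Lemma \ref{la:corner}, for any $S$-algebra $R$,
\begin{equation}\label{eq:corner}
\text{$e'B_Re'$ is a corner of $P_n(R,\delta)$ at a full idempotent.}
\end{equation}

Let $|\ka|=r$ and $|\la|=l$. The $\kk$-module $e_\la(\kk\otimes U_{lr})e_\ka$ is free, since $\kk$ is a principal ideal domain. Its rank is the multiplicity of $\Sp(\la)$ in the rational representation induced from $\Sp(\ka)\otimes1$ on $\Sym_r\times\Sym_{l-r}$. By Pieri's rule, this is $1$ if $\ka\prec\la$, and $0$ otherwise. For $\ka\prec\la$, choose a generator $u_{\la\ka}$, with $u_{\ka\ka}=e_\ka$, and put $d_{\ka\la}:=u_{\la\ka}^*$.

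Since $\kk\Sym_r$ is a product of matrix rings, \eqref{eq:tri} shows that $e_\la Be_\mu$ has the $S$-basis
\begin{equation}\label{eq:basis}
\{u_{\la\nu}d_{\nu\mu}:\nu\prec\la,\ \nu\prec\mu\}.
\end{equation}
The \emph{cell module} $\Delta(\ka):=e(W_r)_Se_\ka$ is the quotient of $Be_\ka$ by the span of the basis elements with $\nu\neq\ka$. It has a basis consisting of the images $v_{\la\ka}\in e_\la\Delta(\ka)$ of the $u_{\la\ka}$, for $\ka\prec\la$. Define $g_{\la\ka}\in S$ by
\[
d_{\ka\la}v_{\la\ka}=g_{\la\ka}v_{\ka\ka}.
\]
Thus $u_{\la\ka}d_{\ka\mu}$ sends $v_{\mu\ka}$ to $g_{\mu\ka}v_{\la\ka}$, and $u_{\la\nu}d_{\nu\mu}$ kills $\Delta(\ka)$ unless $\ka\prec\nu$.

Gram determinants for partition algebras have been studied before, for example in \cite{MS,En}. We need the following precise form.

\begin{lemma}\label{la:gram}
Up to a unit of $\kk$,
\[
g_{\la\ka}=\prod_{b\in\la/\ka}\big(x-|\ka|-c(b)\big)=\prod_{\ka\to\nu,\ \nu\subseteq\la}\pi_{\ka\nu}.
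\]
\end{lemma}

\begin{proof}
Each box of $\la/\ka$ is the last box of exactly one edge $\ka\to\nu$ with $\nu\subseteq\la$, so the two products agree. Call their value $\gamma$. With $G$ as in Lemma \ref{la:JM}, Subsection \ref{ss:sym} gives $\zeta_\ka G\zeta_\la=\gamma\zeta_\ka\zeta_\la$.

Write $w:=u_{\la\ka}=\sum_\phi a_\phi u_\phi$. For each $\phi$, choose $\sigma\in\Sym_l$ with $\phi=\sigma\iota$. The element $\sigma^{-1}w$ is fixed by $\zeta_\la$ on the left and by $\zeta_\ka$ on the right, and $\pr$ is a map of $\Sym_r$-bimodules. Therefore, in $W_r$,
\[
d_\phi w=\pr(G\sigma^{-1}w)=\pr(\zeta_\ka G\zeta_\la\sigma^{-1}w)=\gamma\pr(\sigma^{-1}w).
\]
The coefficient of the identity in $\pr(\sigma^{-1}w)$ is $a_\phi$. So the coefficient of the identity in $w^*w=g_{\la\ka}e_\ka$ is $\gamma\sum_\phi a_\phi^2$.

It remains to show that $\sum_\phi a_\phi^2$ is a unit. Give $\kk\otimes U_{lr}$ the bilinear form for which the $u_\phi$ are orthonormal. The idempotent map $y\mapsto e_\la ye_\ka$ is self-adjoint. So its image $\kk w$ is an orthogonal direct summand of a unimodular module, and is itself unimodular.
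\end{proof}

In particular, every $g_{\la\ka}$ is non-zero. It follows that $B$, and each localisation of $B$ at a prime of $S$, acts faithfully on the sum of its cell modules. Indeed, a non-zero element of $e_\la Be_\mu$ acts non-trivially on $\Delta(\nu)$, where $\nu$ has least size among the terms of \eqref{eq:basis} that occur in it.

For $\ka\prec\la$ and $y\in e_\la Be_\la$, let $\ve_{\la\ka}(y)$ be the scalar by which $y$ acts on $v_{\la\ka}$, and put $\ve_\la:=\ve_{\la\la}$. These homomorphisms embed $e_\la Be_\la$ in a product of copies of $S$. By \eqref{eq:basis}, the map $*$ fixes $e_\la Be_\la$ pointwise.

\subsection{Composition factors}\label{ss:factors}

The next result is the theorem on decomposition numbers from \cite{Ma96,DW,Ki,Sh}. In the present setting it has a short proof.

\begin{prop}\label{pr:factors}
Let $F$ be a field that is an $S$-algebra. Each $\Delta(\ka)_F$ has a unique simple quotient $L(\ka)$, and these are the simple $B_F$-modules, without repetition. The composition factors of $\Delta(\ka)_F$ are $L(\ka)$ and, if $\ka^+$ exists, $L(\ka^+)$, each occurring once.
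\end{prop}

\begin{proof}
Let $M(\ka)$ be the span of the $v_{\la\ka}$ with $g_{\la\ka}=0$ in $F$. This is the set of vectors killed by $e_\ka B_F$, so it is a submodule. Any other vector generates $v_{\ka\ka}$, and hence the whole module. So $L(\ka)=\Delta(\ka)_F/M(\ka)$ is the unique simple quotient. A simple module $L$ is a quotient of $\Delta(\ka)_F$, where $\ka$ has least size with $e_\ka L\neq0$.

The dimension vectors $(\dim e_\la L(\ka))_\la$ are unitriangular with respect to inclusion of diagrams. So the $L(\ka)$ are distinct, and the composition factors of any finite-dimensional module are determined by its dimension vector.

If $\ka^+$ does not exist, then $M(\ka)=0$ by Lemma \ref{la:gram}. Otherwise put $\mu:=\ka^+$, with $\mu/\ka$ in row $i$. By Lemma \ref{la:gram}, the dimension vector of $M(\ka)$ is the indicator function of the set of vertices
\[
X=\{\la:\ka\prec\la,\ \la_i\geq\mu_i\}=\{\la:\mu\prec\la,\ \la_{i+1}\leq\ka_i\}.
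\]
Let $b=(i+1,\ka_i+1)$ be the box below the first box of $\ka\to\mu$. By Lemma \ref{la:graph}, an edge out of $\mu$ is singular if and only if its last box is $b$. So for $\mu\prec\la$ we have
\[
g_{\la\mu}=0\ \Leftrightarrow\ b\in\la/\mu\ \Leftrightarrow\ \la_{i+1}>\ka_i.
\]
Thus the dimension vector of $L(\mu)$ is also the indicator function of $X$, and $M(\ka)\cong L(\mu)$.
\end{proof}

\begin{cor}\label{co:cong}
For any edge $\ka\to\la$ and any $y\in e_\la Be_\la$, we have $\ve_{\la\ka}(y)\equiv\ve_\la(y)$ modulo $\pi_{\ka\la}$.
\end{cor}

\begin{proof}
Take $F=\Q$, with $x\mapsto t_{\ka\la}$. Then $\la=\ka^+$, so the one-dimensional modules $e_\la\Delta(\ka)_F$ and $e_\la\Delta(\la)_F$ are both isomorphic to $e_\la L(\la)$. Hence the two polynomials agree at $t_{\ka\la}$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:local}}\label{ss:localproof}

Let $R$ be a local $S$-algebra, and let $\fp$ be the preimage in $S$ of its maximal ideal. Let $O:=S_\fp$, with residue field $F$. Then $R$ is an $O$-algebra, and $R$, $O$ and $F$ have the same singular edges.

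\begin{lemma}\label{la:idem}
For each $\la$ there is an idempotent $f_\la\in e_\la B_Oe_\la$ such that, for $\ka\prec\la$, we have $\ve_{\la\ka}(f_\la)=1$ if $\la\in\{\ka,\ka^+\}$, and $\ve_{\la\ka}(f_\la)=0$ otherwise.
\end{lemma}

\begin{proof}
Let $C$ consist of $\la$, and of $\la^-$ if it exists. For $\ka\prec\la$, the module $e_\la\Delta(\ka)_F$ is one-dimensional. By Proposition \ref{pr:factors}, it is isomorphic to $e_\la L(\la)$ exactly when $\ka\in C$.

So for $\ka\in C$ and $\nu\notin C$ with $\nu\prec\la$, there is $y\in e_\la B_Oe_\la$ for which $\ve_{\la\ka}(y)-\ve_{\la\nu}(y)$ is a unit of $O$. After subtracting a scalar and rescaling, these two values are $1$ and $0$. The product of such elements over all $\nu\notin C$ is an element $y_\ka$ with value $1$ at $\ka$ and value $0$ outside $C$. Now $f_\la:=e_\la-\prod_{\ka\in C}(e_\la-y_\ka)$ has the required values. It is idempotent by faithfulness.
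\end{proof}

Put $f:=\sum_\la f_\la$. Since $f_\la L(\la)\neq0$ for all $\la$, this idempotent is full in $B_O$, and hence in $B_R$.

\begin{prop}\label{pr:local}
The algebra $fB_Rf$ is the product, over the chains, of the algebras $\Lambda_m(R,\delta-t)$. Here the $f_\la$ correspond to the idempotents $f_i$. For a singular edge $\ka\to\la$, the generator $u_i$ is $f_\la u_{\la\ka}f_\ka$, and $d_i$ is a unit multiple of $u_i^*$.
\end{prop}

\begin{proof}
By base change we may assume that $R=O$, so that $B_R$ acts faithfully on its cell modules. The space $f_\la\Delta(\ka)_O$ is $Ov_{\la\ka}$ if $\la\in\{\ka,\ka^+\}$, and is zero otherwise. Hence $f_\la B_Of_\mu=0$ unless $\la$ and $\mu$ are equal or adjacent in a chain. If $\la$ starts its chain, then $f_\la B_Of_\la$ acts only on $\Delta(\la)_O$, and so equals $Of_\la$.

Now let $\ka\to\la$ be singular, and put $\pi:=\pi_{\ka\la}$. An element of $f_\la B_Of_\ka$ is determined by its value on $v_{\ka\ka}$. So this module is free on $u:=f_\la u_{\la\ka}f_\ka$, which sends $v_{\ka\ka}$ to $v_{\la\ka}$. Applying $*$, the module $f_\ka B_Of_\la$ is free on $u^*$, and $u^*v_{\la\ka}=g_{\la\ka}v_{\ka\ka}$.

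No other edge out of $\ka$ is singular, so $g_{\la\ka}/\pi$ is a unit by Lemma \ref{la:gram}. Put $d:=(\pi/g_{\la\ka})u^*$. By Corollary \ref{co:cong}, the map $(\ve_\la,\ve_{\la\ka})$ embeds $f_\la B_Of_\la$ in
\[
\{(r,r')\in O^2:r\equiv r'\bmod\pi\}.
\]
It sends $f_\la$ to $(1,1)$ and $ud$ to $(0,\pi)$. These two elements therefore form a basis of $f_\la B_Of_\la$.

Number the vertices of a chain $0,\dots,m$, and let $u_i,d_i$ be the elements just constructed. The element $\pi$ is the same for all edges of the chain. The products $u_{i+1}u_i$ and $d_id_{i+1}$ lie in components already shown to be zero. The elements $d_iu_i$ and $\pi f_{i-1}-u_{i-1}d_{i-1}$, with $u_0d_0:=0$, both act by $\pi$ on $f_{i-1}\Delta(i-1)_O$. If $i\geq2$, both act by zero on $f_{i-1}\Delta(i-2)_O$. So they are equal. We thus have a homomorphism from $\Lambda_m(O,\pi)$ to the corner belonging to the chain, and it takes a basis to a basis.
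\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:local}]
By \eqref{eq:corner} we may work with $e'B_Re'$. If $\delta$ is a unit, then $e'$ is full in $B_R$, because $d_\iota u_\iota=\delta e_\es$ for $\iota:[0]\to[1]$. So Proposition \ref{pr:local} gives the result.

If $\delta$ is not a unit, then $\es^+=(1)$. By Lemma \ref{la:gram}, $e'$ kills $L(\es)$. It kills no other $L(\la)$, so $f':=f-f_\es$ is full in $e'B_Re'$. The corner $f'B_Rf'$ is the product in the statement.
\end{proof}

\section{Ideals correspond to Y-systems}\label{sec:proof}

In this section $R$ is an arbitrary $S$-algebra. We define the Y-system of an ideal in Subsection \ref{ss:assoc}, and complete the proof of Theorem \ref{thm:main} in Subsection \ref{ss:complete}.

\subsection{The Y-system associated to an ideal}\label{ss:assoc}

Fix an edge $\ka\to\la$, with $\pi=\pi_{\ka\la}$. Put $h:=g_{\la\ka}/\pi$, which lies in $S$ by Lemma \ref{la:gram}. Define $S$-linear maps $a:e_\la Be_\ka\to S$ and $\chi:e_\la Be_\la\to S^2$ by
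\[
yv_{\ka\ka}=a(y)v_{\la\ka},\qquad\chi(y)=\Big(\ve_\la(y),\ \frac{\ve_{\la\ka}(y)-\ve_\la(y)}{\pi}\Big).
\]
The division is possible by Corollary \ref{co:cong}. We extend these maps, and the maps $\ve$, linearly to $R$.

\begin{defn}[\bf The Y-system of an ideal]\label{def:YI}
For an ideal $I$ of $B_R$, let $\Y(I)$ have the components
\begin{align*}
\fc_\la&:=\ve_\la(e_\la Ie_\la),&\fa_{\ka\la}&:=\fc_\ka+h\,a(e_\la Ie_\ka),\\
J_{\ka\la}&:=h\,\chi(e_\la Ie_\la)+\fc_\la\cdot(\pi,-1)+\fc_\ka\cdot(0,1),&\fb_{\ka\la}&:=\fc_\ka+h\,a\big((e_\ka Ie_\la)^*\big).
\end{align*}
\end{defn}

The factor $h$ removes the contribution of the shorter edges out of $\ka$, which may be singular at other primes.

\begin{lemma}\label{la:localY}
If $R$ is local, then $I\mapsto\Y(I)$ is an order isomorphism from $\Id(B_R)$ onto the Y-systems on $\Gamma_n$. The restriction of $\Y(I)$ to the chains is the family attached to $fIf$ by Proposition \ref{pr:local} and Lemma \ref{la:chainideals}.
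\end{lemma}

\begin{proof}
Since $f$ is full, Proposition \ref{pr:local} and Lemmas \ref{la:chainideals} and \ref{la:unit} give an order isomorphism $I\mapsto\Y'(I)$ from $\Id(B_R)$ onto the Y-systems. We must show that $\Y(I)=\Y'(I)$. The components $\fc_\la$ agree, because $\ve_\la(f_\la yf_\la)=\ve_\la(y)$, and $\ve_\la(rf_i+sz_i)=r$ when $\la$ is vertex $i$ of its chain.

\medskip\noindent\textbf{Case 1:} $\ka\to\la$ is singular. Then $h$ is a unit. The identities
\[
a(f_\la yf_\ka)=a(y),\qquad a(u_i)=1,\qquad\chi(f_\la yf_\la)=\chi(y),\qquad\chi(rf_i+sz_i)=(r,s)
\]
hold over $O$, and hence over $R$. So the three terms in Definition \ref{def:YI} that involve $h$ are exactly the components $\fa,\fb,J$ of $\Y'(I)$. The other terms add nothing. Indeed, $\fc_\ka\subseteq\fa\cap\fb$ and $\fc_\ka\cdot(0,1)\subseteq J$ by (Y2) and (Y3). Also $\fc_\la\cdot(\pi,-1)\subseteq J$, because $(rf_i+sz_i)(\pi f_i-z_i)=r(\pi f_i-z_i)$.

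\medskip\noindent\textbf{Case 2:} $\pi$ is a unit. By Lemma \ref{la:unit}, we must now show that the terms involving $h$ add nothing. Note that $h$ is a unit multiple of $g_{\la\ka}$. For $y\in e_\la Ie_\ka$ we have
\[
g_{\la\ka}\,a(y)=\ve_\ka(d_{\ka\la}y)\in\fc_\ka,
\]
so $\fa=\fc_\ka$. The same argument for $I^*$ gives $\fb=\fc_\ka$, since $*$ fixes $e_\ka B_Re_\ka$ pointwise. For $y\in e_\la Ie_\la$ with $\chi(y)=(r,s)$, we have $r\in\fc_\la$ and
\[
g_{\la\ka}(r+\pi s)=\ve_\ka(d_{\ka\la}\,y\,u_{\la\ka})\in\fc_\ka.
\]
Hence $h\chi(y)\in\fc_\la\cdot(\pi,-1)+\fc_\ka\cdot(0,1)$, as required.
\end{proof}

\subsection{The completion of the proof}\label{ss:complete}

\begin{prop}\label{pr:global}
For every $S$-algebra $R$, the map $I\mapsto\Y(I)$ is an order isomorphism from $\Id(B_R)$ onto the Y-systems on $\Gamma_n$.
\end{prop}

\begin{proof}
Each component of $\Y(I)$ is a finite sum of images of $I$ under fixed linear maps. So $\Y$ commutes with localisation, with arbitrary sums and with multiplication by scalars. Conditions (Y1)--(Y5) are inclusions between linear images of components, so they can be checked at each prime of $R$. Lemma \ref{la:localY} therefore shows that $\Y(I)$ is a Y-system, and that $I\subseteq I'$ if and only if $\Y(I)\subseteq\Y(I')$.

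Let $Y$ be any Y-system, and let $I$ be the sum of all ideals $I'$ with $\Y(I')\subseteq Y$. Then $\Y(I)\subseteq Y$. Let $\fq$ be a prime of $R$. By Lemma \ref{la:localY}, there is an ideal $H$ of $B_{R_\fq}$ with $\Y(H)=Y_\fq$. Take $y\in B_R$ whose image lies in $H$. The ideal $B_RyB_R$ is a finitely generated $R$-module, so the components of $\Y(B_RyB_R)$ are finitely generated. They localise into those of $Y_\fq$. Hence $s\Y(B_RyB_R)\subseteq Y$ for some $s\notin\fq$, and so $sy\in I$. This gives $H\subseteq I_\fq$, and thus $\Y(I)_\fq=Y_\fq$. Since $\fq$ was arbitrary, $\Y(I)=Y$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
By \eqref{eq:corner}, the ideals of $P_n(R,\delta)$ correspond, preserving order, to the ideals $I$ of $B_R$ that are generated by $e'Ie'$. By Proposition \ref{pr:global}, it remains to show that $I$ has this property if and only if $\Y(I)$ is reduced. Both conditions are local, so we may assume that $R$ is local.

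If $\delta$ is a unit, then $e'$ is full and every ideal has the property. By Lemma \ref{la:unit}, every Y-system is reduced.

If $\delta$ is not a unit, then $f'=f-f_\es$ is full in $e'B_Re'$. So $I$ has the property if and only if $fIf$ is generated by $f'If'$. In the chain algebra starting at $\es$, the ideal generated by $f'If'$ agrees with $fIf$ outside the three components that involve $f_0$. Those components are
\[
(f_1If_1)u_1,\qquad d_1(f_1If_1),\qquad d_1(f_1If_1)u_1.
\]
By \eqref{eq:table} and $d_1u_1=\delta f_0$, they agree with the components of $fIf$ exactly when (Y5) holds.
\end{proof}

\begin{rem}
The algebra $A_R$ is Morita equivalent to the partition category on the objects $0,\dots,n$, by the argument of Lemma \ref{la:corner}. Definition \ref{def:YI} is compatible with increasing $n$. So over any $\Q$-algebra, Proposition \ref{pr:global} also classifies the ideals of the whole partition category. They correspond to the Y-systems on the infinite graph $\bigcup_n\Gamma_n$.
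\end{rem}

\section{Partition algebras over a field}\label{sec:field}

Let $K$ be a field of characteristic $0$ or greater than $n$. An edge is now singular when its label equals $\delta$ in $K$. Define sequences
\[
N_0,N_1,N_2,\ldots=2,8,36,164,748,\ldots\qquad\text{and}\qquad N'_1,N'_2,N'_3,\ldots=3,10,44,200,\ldots,
\]
both satisfying the recurrence $s_{m+1}=5s_m-2s_{m-1}$.

\begin{thm}\label{thm:field}
For every $\delta\in K$, the lattice $\Id(P_n(K,\delta))$ is finite and distributive, and every ideal is principal. The number of ideals is the product of the numbers $N_m$ over all chains, where $m$ is the length of the chain. If $\delta=0$, the chain starting at $\es$ contributes $N'_m$ instead.
\end{thm}

\begin{proof}
Let $\Lambda$ be the product in Theorem \ref{thm:local}. It is a basic algebra, so it is a corner of $P_n(K,\delta)$ at a full idempotent. Since $\pi=0$, each $f_i\Lambda f_j$ has a finite chain of sub-bimodules. So $I\mapsto(f_iIf_j)_{i,j}$ embeds $\Id(\Lambda)$ in a finite product of finite chains, and the lattice is finite and distributive. Each $f_iIf_j$ is generated by one element, and the sum of these elements generates $I$.

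To count, consider one chain. Each $J_i$ is $0$, $0\times K$ or $K^2$; call its dimension the \emph{state} of vertex $i$. Give vertex $0$ the state $1$ if $\fc_0=0$, and the state $2$ if $\fc_0=K$. Conditions (Y2)--(Y4) then say that an edge with an endpoint in state $2$ has $\fa=\fb=K$, and that an edge with an endpoint in state $0$ has $\fa=\fb=0$. So the number of choices for $(\fa,\fb)$, given the states of the endpoints, is the corresponding entry of
\[
T=\begin{pmatrix}1&1&0\\1&4&1\\0&1&1\end{pmatrix}.
\]
Hence $\Lambda_m(K,0)$ has $(0,1,1)\,T^m(1,1,1)^{\mathsf T}$ ideals. Condition (Y5) determines $\fc_0,\fa_1,\fb_1$ from $J_1$, so $\Lambda'_m(K,0)$ has $(1,1,1)\,T^{m-1}(1,1,1)^{\mathsf T}$ ideals. On vectors of the form $(a,b,a)^{\mathsf T}$, the matrix $T$ acts with characteristic polynomial $X^2-5X+2$. The initial values are as stated.
\end{proof}

\begin{exa}
By Example \ref{ex:n3}, the algebra $P_3(\Q,\delta)$ has $352$, $576$, $512$, $512$ and $256$ ideals for $\delta=0,1,2,3,4$ respectively, and $128$ ideals for all other $\delta$.

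For general $n$, the edges with label $1$ form the single path
\[
\es\to(2)\to(2,1)\to(2,1,1)\to\cdots
\]
of length $n-1$. So if $\Gamma_n$ has $v_n$ vertices, then $\Q[\PP_n]$ has $2^{v_n-n}N_{n-1}$ ideals. For $n=1,2,3,4$ this gives $4$, $32$, $576$ and $41984$.
\end{exa}

\section{Twisted partition monoids}\label{sec:twisted}

We keep the field $K$ from Section \ref{sec:field}. For a congruence $\sigma$ on $\PP_n^\Phi$, let $I_\sigma$ be the kernel of $K[\PP_n^\Phi]\to K[\PP_n^\Phi/\sigma]$. Then $\sigma=\{(a,b):a-b\in I_\sigma\}$, so $\sigma\mapsto I_\sigma$ embeds the congruence lattice of \cite{ER1}, as a poset, in $\Id(K[\PP_n^\Phi])$. We describe the latter in Subsection \ref{ss:list}, and turn to representations in Subsection \ref{ss:reps}.

\subsection{The list of ideals}\label{ss:list}

Let $R=K[x]$ and $\delta=x$. In a Y-system we can write $\fc_\la=Rp_\la$, with $p_\la$ monic or zero. For an edge $\ka\to\la$ with label $t$, put
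\[
p:=p_\la,\qquad q:=p_\ka,\qquad\pi:=x-t,\qquad\tilde q:=q/\pi\ \text{ if }q(t)=0.
\]
We identify $J$ with its image under the injective map $(r,s)\mapsto(r,r+\pi s)$. The possible data on the edge are named by the \emph{symbols} in the following table, in which $\gamma\in K$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|l|l}
\text{symbol}&\fa&\fb&J&\text{condition}\\\hline
{[\gamma]}&Rq&Rq&R(p,\gamma q)+R(0,\pi q)&p(t)=\gamma q(t)\\
{[\infty]}&Rq&Rq&Rp\times Rq&p(t)=q(t)=0\\
\langle\gamma\rangle&R\tilde q&R\tilde q&R(p,\gamma\tilde q)+R(0,q)&q(t)=0,\ \ p(t)=\gamma\tilde q(t)\\
\langle\infty\rangle&R\tilde q&R\tilde q&Rp\times R\tilde q&p(t)=q(t)=\tilde q(t)=0\\
\uparrow&R\tilde q&Rq&Rp\times Rq&p(t)=q(t)=0\\
\downarrow&Rq&R\tilde q&Rp\times Rq&p(t)=q(t)=0
\end{array}
\]
Call an edge \emph{glued} if its symbol is $[\gamma]$ or $\langle\gamma\rangle$ with $\gamma\in K\setminus\{0\}$.

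\begin{thm}\label{thm:twisted}
The ideals of $K[\PP_n^\Phi]$ are in bijection with the assignments of a monic or zero polynomial $p_\la$ to each vertex of $\Gamma_n$, and a symbol to each edge, that satisfy the following rules.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each edge satisfies the condition in the table. If $q=0$ its symbol is $[0]$, and if $p=0$ it is not glued.
\item If $\ka\to\la$ is glued and $\la\to\mu$ has the same label, then $\la\to\mu$ has symbol $[\gamma]$ for some $\gamma\in K\cup\{\infty\}$.
\item Either $p_\es=0$, or the edge $\es\to(1)$ has symbol $\langle\gamma\rangle$ with $\gamma\neq0$, possibly $\gamma=\infty$.
\end{enumerate}
One ideal contains another if and only if the same is true of all the modules $Rp_\la$, $\fa$, $\fb$ and $J$.
\end{thm}

\begin{proof}
We solve (Y1)--(Y5). In the present coordinates, (Y1)--(Y3) say that $J$ projects onto $Rp$, and that
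\[
\pi\fs\subseteq Rq\subseteq\fa\cap\fb,\qquad0\times\pi\fs\subseteq J\subseteq Rp\times(\fa\cap\fb).
\]
In addition, the two coordinates of each element of $J$ must agree at $t$. This last requirement gives the final column of the table.

If $q=0$, then $\fa=\fb=0$ and $J=Rp\times0$, which is the symbol $[0]$. Suppose $q\neq0$. Then each of $\fa,\fb$ is $Rq$ or $R\tilde q$. If they differ, then $\fs=R\tilde q$ and $J=Rp\times Rq$, giving $\uparrow$ or $\downarrow$.

Otherwise $\fa=\fb=Rw$, where $w\in\{q,\tilde q\}$. Then $J/(0\times\pi Rw)$ is a submodule of $Rp\times(Rw/\pi Rw)$ that projects onto $Rp$. Since $Rw/\pi Rw\cong K$, it is either the whole product or the graph of a homomorphism $p\mapsto\gamma w$. In the second case $\gamma\in K$ is unique, and is $0$ if $p=0$. This gives the other four rows, and rule (i).

Condition (Y4) reads $\pi\fs_{\la\mu}\times0\subseteq J$. We always have $(\pi p,0)\in J$, and we have $(p,0)\in J$ exactly when the edge is not glued. So (Y4) fails precisely when $\ka\to\la$ is glued and $\fs_{\la\mu}\neq Rp$. This is rule (ii).

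Finally, (Y5) says that $\fa$ and $\fb$ both equal the second projection of $J$, and that $Rq=x\fa$. This is rule (iii).
\end{proof}

\begin{exa}
Let $P\in K[x]$ be monic. The ideal generated by $P$ has $p_\es=xP$, and $p_\la=P$ for all other $\la$. The edge $\es\to(1)$ has symbol $\langle1\rangle$, the edge $\es\to(t+1)$ has symbol $[1/t]$ for $t\geq1$, and all other edges have symbol $[1]$.
\end{exa}

The $d$-twisted monoid $\PP_{n,d}^\Phi$ of \cite{ER1} has contracted monoid algebra $P_n(K[x]/(x^{d+1}),x)$, so our theorems apply to it as well. East and Ru\v{s}kuc showed that its congruence lattice is distributive only for $d=0$ \cite{ER2}. The same boundary appears for ideals.

\begin{cor}
If $K$ is infinite, the contracted monoid algebra of $\PP_{n,d}^\Phi$ has finitely many ideals if and only if $d=0$.
\end{cor}

\begin{proof}
For $d=0$, apply Theorem \ref{thm:field}. For $d\geq1$, the algebra in Theorem \ref{thm:local} has the corner $K[x,z]/(x^{d+1},z^2-xz)$ at the vertex $(1)$, and Lemma \ref{la:infinite} applies.
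\end{proof}

\subsection{Representations}\label{ss:reps}

Let $Q_m$ be the quiver with vertices $0,\dots,m$, arrows $u_i:i-1\to i$ and $d_i:i\to i-1$ for $1\leq i\leq m$, and a loop $y$ at $m$. Impose the relations
\[
u_{i+1}u_i=d_id_{i+1}=0,\qquad yu_m=d_my=0.
\]
Let $Q'_m$ be obtained by deleting the vertex $0$ and adding a loop $z$ at $1$. The new relations are $u_2z=zd_2=0$ if $m\geq2$, and $yz=zy=0$ if $m=1$.

Suppose $K$ is algebraically closed. A finite-dimensional representation of $\PP_n^\Phi$ is the direct sum of the generalised eigenspaces of the central element $x$, so it suffices to treat one eigenvalue $\delta$ at a time.

\begin{thm}
The category of finite-dimensional representations of $\PP_n^\Phi$ on which $x-\delta$ is nilpotent is a product indexed by the chains over $(K,\delta)$. The factor for a chain of length $m$ is the category of finite-dimensional nilpotent representations of $Q_m$ with its relations. If $\delta=0$, then $Q'_m$ replaces $Q_m$ for the chain starting at $\es$. Consequently, the indecomposable finite-dimensional representations of $\PP_n^\Phi$ are classified by strings and bands.
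\end{thm}

\begin{proof}
Apply Theorem \ref{thm:local} with $R=K[[\pi]]$, where $\pi=x-\delta$. A finite-dimensional module for $\Lambda_m(K[[\pi]],\pi)$ is the same as one for $\Lambda_m(K[\pi],\pi)$ on which $\pi$ is nilpotent.

Map the bound path algebra of $Q_m$ to $\Lambda_m(K[\pi],\pi)$ by sending $y$ to $\pi f_m-z_m$. The images of the non-zero paths are the $f_i$ and, for $k\geq0$, the elements
\[
\pi^{k+1}f_0,\qquad\pi^ku_i,\qquad\pi^kd_i,\qquad\pi^kz_i,\qquad\pi^k(\pi f_i-z_i)\qquad(1\leq i\leq m).
\]
These form a $K$-basis, so the map is an isomorphism. It also shows that $\pi$ acts nilpotently exactly when all long paths act as zero. The same argument, with $z\mapsto z_1$, applies to $Q'_m$ and $\Lambda'_m$.

After factoring out all sufficiently long paths, these are string algebras. By Butler and Ringel \cite[Section 3]{BR}, the finite-dimensional indecomposable modules of a string algebra are precisely its string and band modules.
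\end{proof}

\section{Small characteristic}\label{sec:modular}

The group algebra $R\Sym_n$ is a quotient of $P_n(R,\delta)$, so some hypothesis on $n!$ is natural. We finish by showing that, in odd characteristic, the bound in Theorem \ref{thm:field} cannot be improved even by one.

\begin{thm}\label{thm:modular}
Let $K$ be an infinite field of odd characteristic $p$, and let $\delta\in\{0,1,\dots,p-2\}$. Then $P_n(K,\delta)$ has finitely many ideals if and only if $n<p$. In particular, this holds for the monoid algebra $K[\PP_n]$.
\end{thm}

\begin{proof}
For $n<p$ we have Theorem \ref{thm:field}. For $n\geq p$, the algebra $1_pA_K1_p$ is a corner of $P_n(K,\delta)$ by Lemma \ref{la:corner}, and it does not depend on $n$. So we take $n=p$, and look for a corner of it to which Lemma \ref{la:infinite} applies.

Let $O:=\Z_p[[x-\delta]]$ and $E:=1_pA_O1_p$. For a diagram $\nu$ with $r\leq p$ boxes, let
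\[
V_\nu:=1_p(W_r)_O\otimes_{\Z\Sym_r}\Sp(\nu).
\]
This is an $E$-module, and is free over $O$. If $r=p$, it is the Specht module for the quotient $O\Sym_p$ of $E$. Over a field of characteristic zero, $W_r\otimes\Sp(\nu)$ corresponds to $\Delta(\nu)$ under the Morita equivalence between $A$ and $B$. So the composition factors of $V_\nu$ over such a field are given by Proposition \ref{pr:factors}.

Put $\ka:=(\delta+1)$, and
\[
(\la,\mu):=\begin{cases}\big((p),\,(p-1,1)\big)&\text{if }\delta<p-2,\\\big((p-1,1),\,(p-2,1,1)\big)&\text{if }\delta=p-2.\end{cases}
\]
There is an edge $\ka\to\la$, with label $t\in\{\delta+p,\delta\}$, but there is no edge $\ka\to\mu$.

Since $\la$ and $\mu$ are consecutive hooks of size $p$, their Specht modules have a common composition factor modulo $p$ \cite[Theorem 24.1]{Ja}. This factor is absolutely simple. As $O$ is complete, there is a corresponding primitive idempotent $f\in E$. Then $fEf$ is local with residue field $\mathbb F_p$, and $fV_\la$ and $fV_\mu$ are non-zero. Over the fraction field $\Q_p$ of $O/(x-t)$, the module $V_\la$ is a composition factor of $V_\ka$. So $fV_\ka$ is also non-zero.

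Suppose the radical of $fEf\otimes_O\mathbb F_p$, modulo its square, has dimension at most $1$. By Nakayama's lemma, $fEf=O[y]$ for some $y$. The characteristic polynomials of $y$ on $fV_\ka$ and $fV_\mu$ reduce to powers of the same linear polynomial over $\mathbb F_p$. Their resultant is therefore not a unit, and lies in a prime $\fq$ of $O$ of height at most $1$. Let $F$ be an algebraic closure of the residue field of $\fq$. Then $y$ has a common eigenvalue on $(fV_\ka)_F$ and $(fV_\mu)_F$. Hence $(V_\ka)_F$ and $(V_\mu)_F$ have a common composition factor. We show that this is impossible.

\medskip\noindent\textbf{Case 1:} $F$ has characteristic $0$. By Proposition \ref{pr:factors}, the only composition factor of $\Delta(\mu)_F$ is $L(\mu)$. It does not occur in $\Delta(\ka)_F$, since there is no edge $\ka\to\mu$.

\medskip\noindent\textbf{Case 2:} $F$ has characteristic $p$. Then $\fq=(p)$, so $x$ is transcendental over $\mathbb F_p$. Let $r:=|\ka|<p$, and put $C:=\sum_\phi u_\phi d_\phi$, summed over the increasing injections $\phi:[r]\to[p]$. This element lies in $A_{<p}$, so it kills $V_\mu$. By Lemma \ref{la:JM}, it acts on $1_pW_r=U_{pr}[x]$ as $x^{p-r}$ times the identity, plus terms of lower degree in $x$. So its determinant on $V_\ka$ is a monic polynomial in $x$, and it is invertible on $(V_\ka)_F$. Thus the two modules have no common composition factor.

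\medskip
The dimension in question is therefore at least $2$, and Lemma \ref{la:infinite} applies to $fEf\otimes_OK$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{BH} G. Benkart and T. Halverson. Partition algebras $\mathsf P_k(n)$ with $2k>n$ and the fundamental theorems of invariant theory for the symmetric group $\mathsf S_n$. \emph{J. Lond. Math. Soc.} 99 (2019), 194--224.

\bibitem{BDM} C. Bowman, S. Doty and S. Martin. An integral second fundamental theorem of invariant theory for partition algebras. arXiv:1804.00916.

\bibitem{BV} J. Brundan and M. Vargas. A new approach to the representation theory of the partition category. \emph{J. Algebra} 601 (2022). arXiv:2107.05099.

\bibitem{BR} M. C. R. Butler and C. M. Ringel. Auslander--Reiten sequences with few middle terms and applications to string algebras. \emph{Comm. Algebra} 15 (1987), 145--179.

\bibitem{CO} J. Comes and V. Ostrik. On blocks of Deligne's category $\underline{\mathrm{Rep}}(S_t)$. \emph{Adv. Math.} 226 (2011), 1331--1377.

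\bibitem{Co} K. Coulembier. Tensor ideals, Deligne categories and invariant theory. \emph{Selecta Math.} 24 (2018), 4659--4710.

\bibitem{De} P. Deligne. La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel. In \emph{Algebraic groups and homogeneous spaces}, Tata Inst. Fund. Res., 2007, 209--273.

\bibitem{DW} W. F. Doran IV and D. B. Wales. The partition algebra revisited. \emph{J. Algebra} 231 (2000), 265--330.

\bibitem{EJK} J. East, M. Johnson and M. Kambites. Faithful linear and relational representations of diagram categories and monoids. arXiv:2605.04630.

\bibitem{EMRT} J. East, J. D. Mitchell, N. Ru\v{s}kuc and M. Torpey. Congruence lattices of finite diagram monoids. \emph{Adv. Math.} 333 (2018), 931--1003.

\bibitem{ER1} J. East and N. Ru\v{s}kuc. Classification of congruences of twisted partition monoids. arXiv:2010.04392.

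\bibitem{ER2} J. East and N. Ru\v{s}kuc. Properties of congruences of twisted partition monoids and their lattices. arXiv:2010.09288.

\bibitem{En} J. Enyang. A seminormal form for partition algebras. arXiv:1102.2047.

\bibitem{Ja} G. D. James. \emph{The representation theory of the symmetric groups}. Lecture Notes in Math. 682, Springer, 1978.

\bibitem{Jo} V. F. R. Jones. The Potts model and the symmetric group. In \emph{Subfactors (Kyuzeso, 1993)}, World Scientific, 1994, 259--267.

\bibitem{Ki} O. King. On the decomposition matrix of the partition algebra in positive characteristic. arXiv:1403.6691.

\bibitem{LZ} G. Lehrer and R. Zhang. The second fundamental theorem of invariant theory for the orthogonal group. \emph{Ann. of Math.} 176 (2012), 2031--2054.

\bibitem{Ma94} P. Martin. Temperley--Lieb algebras for nonplanar statistical mechanics: the partition algebra construction. \emph{J. Knot Theory Ramifications} 3 (1994), 51--82.

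\bibitem{Ma96} P. Martin. The structure of the partition algebras. \emph{J. Algebra} 183 (1996), 319--358.

\bibitem{MS} P. Martin and H. Saleur. Algebras in higher-dimensional statistical mechanics: the exceptional partition (mean field) algebras. \emph{Lett. Math. Phys.} 30 (1994), 179--185.

\bibitem{Mat} A. Mathas. \emph{Iwahori--Hecke algebras and Schur algebras of the symmetric group}. University Lecture Series 15, Amer. Math. Soc., 1999.

\bibitem{Mu} G. E. Murphy. A new construction of Young's seminormal representation of the symmetric groups. \emph{J. Algebra} 69 (1981), 287--297.

\bibitem{Ro} K. W. Roggenkamp. Blocks of cyclic defect and Green-orders. \emph{Comm. Algebra} 20 (1992), 1715--1734.

\bibitem{SS} S. V. Sam and A. Snowden. The representation theory of Brauer categories I: triangular categories. \emph{Appl. Categ. Structures} 30 (2022).

\bibitem{Sh} A. Shalile. On the modular representation theory of the partition algebra. arXiv:1403.5132.

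\end{thebibliography}

\end{document}
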